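\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QZ}{\mathbb{Q}_p/\mathbb{Z}_p}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\kgl}{\mathrm{kgl}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\BPo}{\mathrm{BP}\langle 1\rangle}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}

\title[Quillen--Lichtenbaum for simple algebras]{The Quillen--Lichtenbaum Property of Simple Algebras in a Logarithmic Range}
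\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a central simple algebra over an arbitrary field of $p$-cohomological dimension at most $c$, where $p$ is not the characteristic, and let $p^m$ be the $p$-part of its index. We prove that the algebraic and \'etale $K$-groups of $A$ with $\Z/p^\nu$ coefficients agree in all degrees at least $c+(p-1)(m-1)$. The range previously available for general $A$ began at $c+p^m-2$. We construct a sum of Adams operations which raises the motivic filtration of mod $p$ $K$-theory by almost the dimension of the Severi--Brauer variety of $A$. We then show that this sum annihilates no nonzero mod $p$ class coming from $A$, and combine the two facts with the Beilinson--Lichtenbaum theorem.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper $F$ is a field, $p$ is a prime different from its characteristic, and $A$ is a central simple $F$-algebra. We express the $p$-primary algebraic $K$-theory of $A$ through Galois cohomology, outside a range of low degrees whose length grows only like the logarithm of the index of $A$.

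Chan and Lindenstrauss \cite{CL} calculated the topological Hochschild homology of maximal orders in simple $\Q$-algebras, as an approximation to their algebraic $K$-theory. Over a local field, Hesselholt, Larsen and Lindenstrauss \cite{HLL} carried this approach through to $K$-theory itself. Complementing the prime-to-$p$ calculation of Suslin and Yufryakov \cite{SY}, they found that a division algebra has the same $p$-adic $K$-groups as its center in positive degrees. Such a coincidence is what Galois descent predicts. Write $L_1$ for localization with respect to $p$-local complex $K$-theory, and put $K^{\et}_t(A;\Z/p^\nu)=\pi_t(L_1K(A)/p^\nu)$. If $\cd_pF$ is finite, there is a spectral sequence
\begin{equation}\label{descent}
H^s(F,\mu_{p^\nu}^{\otimes w})\Rightarrow K^{\et}_{2w-s}(A;\Z/p^\nu)
\end{equation}
whose initial term does not depend on $A$. The problem is to find the degree from which on this computes the algebraic $K$-groups of $A$. For $A=F$ that is the Quillen--Lichtenbaum conjecture, which follows from the theorem of Rost and Voevodsky \cite{V11}.

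For a spectrum $E$, let $\Phi(E)$ be the fiber of $E_{(p)}\to L_1E$. We prove:

\medskip\noindent{\bf Theorem \ref{main}.}
{\it Suppose that $\cd_pF\leq c$ and that the $p$-part of the index of $A$ divides $p^m$, where $m\geq1$. Put $e=(p-1)(m-1)$. Then
$$\pi_t\Phi(K(A))=0\qquad\text{for all } t\geq c+e-2.$$
In particular $K_t(A;\Z/p^\nu)\to K_t^{\et}(A;\Z/p^\nu)$ is bijective for $t\geq c+e$ and injective for $t=c+e-1$.}

\medskip
Nothing else is assumed about the field, or about the period or structure of the algebra. For square-free index, Kahn and Levine \cite{KL} proved a more precise comparison at the level of motivic cohomology. For general $F$ and $A$, the only bound we know of in the literature comes from Quillen's theorem that $K(A)$ is a summand of the $K$-theory of the Severi--Brauer variety. That variety has dimension $p^m-1$, which gives vanishing for $t\geq c+p^m-4$. This bound is also the one that appears in Matsukawa's recent work, which settles the case of local fields and proves the following about global fields.

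\medskip\noindent{\bf Part of Theorem 3 of \cite{Ma}.}
{\it Let $F$ be a global field and let $p^m>1$ be the $p$-part of the index of $A$, with $p$ odd if $A$ ramifies at a real place. For $t\geq2$,
$$K_t(A)_{(p)}\cong K_t(F)_{(p)}\oplus\pi_t\Phi(K(A)),$$
and the second summand vanishes unless $4\leq t\leq p^m-3$.}

\medskip
When $\cd_pF=2$, Theorem \ref{main} replaces the upper bound $p^m-3$ here by $(p-1)(m-1)-1$. For an algebra of index $2^{10}$, that is $8$ in place of $1021$. Over any field that contains all $p$-power roots of unity, such as the function field of a complex variety, it gives a complete calculation in its range (Corollary \ref{roots}):
$$K_t(A;\QZ)\cong\bigoplus_{s\equiv t\ (\mathrm{mod}\ 2)}K_s^M(F)\otimes\QZ\qquad(t\geq c+e).$$
The theorem also applies to maximal orders (Corollary \ref{orders}).

We do not obtain a range independent of the index. The statement with $e=0$ would already contain, for $c=3$, Suslin's conjecture \cite{Su} that $SK_1(A)=0$; see Remark \ref{last}.

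The proof takes place on the Severi--Brauer variety $X$, of dimension $n-1$, where $n=p^m$. By the Beilinson--Lichtenbaum theorem, $\pi_t\Phi(K(X))$ lives in the motivic weights from $t+3$ to $c+n-2$. A class coming from $A$ has $p^{m-1}(p-1)$ independent translates under the Adams operations, because $\psi^k$ carries the summand $K(A)$ to the summand $K(A^{\otimes k})$. So many translates can exist only if the interval of weights is long. The fact that $\psi^k$ acts in weight $w$ by $k^w$ is not enough here: it only replaces $p^m$ by about $p^{m-1}$. The logarithmic bound comes from the following much stronger estimate, in which $\bK$ is the $p$-local motivic $K$-theory spectrum and $f_w\bK$ is its slice filtration.

\medskip\noindent{\bf Theorem \ref{operation}.}
{\it Let $F$ be perfect, and put $n=p^m$ and $L=n-2-e$. There are integers $a_k$, indexed by the $k$ prime to $p$ with $1\leq k<n$, such that $a_1=1$ and such that, for every $w$, the operation $\theta_w=\sum_ka_kk^{-w}\psi^k$ carries $f_w\bK$ into $f_{w+L}\bK$ modulo $p$.}

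\medskip
The underlying principle, that Adams operations modulo $p$ encode Steenrod operations, goes back to Adams and to Atiyah \cite{At}. We pass from cobordism to connective $K$-theory using a motivic version of the $Q_1$-homology calculation in \cite[Part III, \S\S16--17]{Ad}. The use of Quillen's decomposition and of transfers from splitting fields is standard, and is found in \cite{KL,Ma}.

\section{Basic set-up and the Beilinson--Lichtenbaum bounds on weights}\label{second}

In Sections \ref{second}--\ref{fifth} the field $F$ is perfect. We work in the $p$-localized stable motivic homotopy category of $F$. For a motivic spectrum $E$ and a smooth $F$-scheme $Y$, we write $E(Y)$ for the spectrum of maps from $\Sigma^\infty Y_+$ to $E$. We write $H$ for the mod $p$ motivic cohomology spectrum, $f_jE$ for the $j$-effective cover of $E$, and $s_jE$ for its $j$-th slice. Put $\bK=\mathrm{KGL}_{(p)}$ and $\kgl=f_0\bK$. We use the following known results.

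\begin{enumerate}
\item[(K1)] We have $\kgl(Y)\simeq\bK(Y)\simeq K(Y)_{(p)}$. Bott periodicity gives $f_j\bK\simeq\Sigma^{2j,j}\kgl$. Moreover $s_j\bK\simeq\Sigma^{2j,j}H\Z_{(p)}$, and $\pi_t(f_j\bK(Y))=0$ for $t<j-\dim Y$ \cite{Le}.
\item[(K2)] For each positive integer $k$ prime to $p$ there is a map of ring spectra $\psi^k:\bK\to\bK$. It takes the class of a line bundle to its $k$-th power, and multiplies the Bott class by $k$ \cite[\S5]{Ri}, \cite[\S3]{BH}.
\item[(K3)] Let $\alpha$ be the projection from the \'etale to the Nisnevich site of $Y$. Then $\Z/p^\nu(j)\simeq\tau_{\leq j}R\alpha_*\mu_{p^\nu}^{\otimes j}$ for $j\geq0$. This is the Beilinson--Lichtenbaum theorem \cite[\S6]{V11}.
\item[(K4)] If $\cd_pF<\infty$, then $Y\mapsto L_1K(Y)/p^\infty$ is an \'etale hypersheaf \cite{Th}, \cite[Theorems 1.3 and 7.14]{CM}. By Gabber--Suslin rigidity its homotopy sheaves are $\QZ(j)$ in degree $2j$ for $j\in\Z$, and its connective cover is the \'etale hypersheafification of $K/p^\infty$.
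\end{enumerate}

Since $L_1$ is smashing, the functor $\Phi$ is exact and commutes with colimits. Its values are $p$-power torsion spectra, so $\Phi(E)\simeq\Sigma^{-1}\Phi(E/p^\infty)$. To filter it by weights we use an \'etale version. For a motivic spectrum $E$, let $(E/p^\infty)^{\et}$ be the \'etale hypersheafification of $Y\mapsto E(Y)/p^\infty$, and put
$$\Phi^{\et}(E;Y)=\Sigma^{-1}\,\mathrm{fib}\bigl(E(Y)/p^\infty\to(E/p^\infty)^{\et}(Y)\bigr).$$
This is an exact functor of $E$. When $\cd_pF<\infty$, (K4) gives a map
\begin{equation}\label{compare}
\Phi^{\et}(\bK;Y)\to\Phi(K(Y)),
\end{equation}
which commutes with all endomorphisms of $\bK$. By (K4), the cofiber of $(\bK/p^\infty)^{\et}(Y)\to L_1K(Y)/p^\infty$ has homotopy in degrees $\leq-2$. So the cofiber of (\ref{compare}) has homotopy in degrees $\leq-4$, and (\ref{compare}) is onto on $\pi_t$ for $t\geq-3$.

\begin{lem}\label{weights}
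Suppose that $\cd_pF\leq c$, and let $Y$ be smooth of dimension $d$.
\begin{enumerate}
\item For $t\geq-3$, the map $\pi_t\Phi^{\et}(f_{t+3}\bK;Y)\to\pi_t\Phi(K(Y))$ is onto.
\item For $w\geq c+d$, we have $\Phi^{\et}(f_w\bK;Y)\simeq0$.
\end{enumerate}
\end{lem}

\begin{proof}
By (K1) and (K3), for $j\geq0$,
\begin{equation}\label{slice}
\Phi^{\et}(s_j\bK;Y)\simeq\Sigma^{2j-2}R\Gamma_{\mathrm{Nis}}\bigl(Y,\tau_{\geq j+1}R\alpha_*\QZ(j)\bigr).
\end{equation}
This has homotopy only in degrees $\leq j-3$. The cofiber of $f_{t+3}\bK\to f_0\bK$ is a finite extension of the slices with $0\leq j\leq t+2$, so $\pi_t\Phi^{\et}$ vanishes on it. Since $\Phi^{\et}(f_0\bK;Y)\simeq\Phi^{\et}(\bK;Y)$ by (K1), part (1) follows from the surjectivity of (\ref{compare}).

The sheaves $R^i\alpha_*\QZ(j)$ embed in their generic stalks by the Bloch--Ogus--Gabber theorem. The function fields of $Y$ have $p$-cohomological dimension at most $c+d$, so these sheaves vanish for $i>c+d$. Thus (\ref{slice}) is zero for $j\geq c+d$, and
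$$\Phi^{\et}(f_w\bK;Y)\simeq\Phi^{\et}(f_j\bK;Y)\qquad\text{for all } j\geq w.$$
By (K1), $f_j\bK$ is $(j-d)$-connective as a presheaf on the small \'etale site of $Y$. That site has $p$-cohomological dimension at most $c+2d$. So the connectivity of $\Phi^{\et}(f_j\bK;Y)$ tends to infinity with $j$, which proves (2).
\end{proof}

Taking $d=0$ recovers the commutative Quillen--Lichtenbaum theorem.

\begin{cor}\label{fields}
If $\cd_pF\leq c$, then $\pi_t\Phi(K(F))=0$ for $t\geq c-3$.
\end{cor}

\section{The calculation of Adams operations on $\MGL$ modulo $p$}\label{third}

For a motivic spectrum $E$, let $\Fil^j[E,\bK/p]$ be the image of $[E,f_j\bK/p]$ in $[E,\bK/p]$. We first study this filtration on the groups
$$\Lambda_i=[\Sigma^{2i,i}\MGL,\bK/p],\qquad i\geq0.$$

The Thom isomorphism gives $\kgl\wedge\MGL\simeq\bigoplus_I\Sigma^{2|I|,|I|}\kgl$, where $I$ runs over the partitions \cite[\S6]{NSO}. For a $\kgl$-module $N$ we therefore have, naturally in $N$,
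$$[\Sigma^{2i,i}\MGL,N]\cong\prod_I\pi_{2(i+|I|),\,i+|I|}N.$$
If $b\geq j$, then $\pi_{2b,b}(f_j\bK/p)=\pi_{2b,b}(\bK/p)=\F_p$. If $b<j$, the group is zero by the connectivity statement in (K1). It follows that
\begin{equation}\label{inj}
[\Sigma^{2i,i}\MGL,f_j\bK/p]\to\Lambda_i\quad\text{is injective for every } j.
\end{equation}
It also follows that $\Lambda_i$ is the group of power series over $\F_p$ in the Chern classes, and that $\Fil^j\Lambda_i$ consists of the series of order at least $j-i$. In particular $\Fil^0\Lambda_i=\Lambda_i$.

By the splitting principle we regard such a series as a symmetric series $f(t_1,t_2,\ldots)$, where $t_r$ is $1$ minus the class of the $r$-th universal line bundle. Identities and estimates may be checked with $N$ variables, for each $N$. The class corresponding to $f$ is then $t_1\cdots t_N\,f$, multiplied by the $(i-N)$-th power of the Bott class. Put
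$$\rho_k(t)=\frac{1-(1-t)^k}{kt}\in1+t\,\F_p[t].$$
By (K2), $\psi^k$ acts on $\Lambda_i$ by the operator $T_k$ which is given on monomials by
\begin{equation}\label{Tk}
T_k\Bigl(\prod_rt_r^{b_r}\Bigr)=k^{\,i+\sum b_r}\prod_rt_r^{b_r}\,\rho_k(t_r)^{1+b_r}.
\end{equation}
We have $T_kT_{k'}=T_{kk'}$. We say that an operator \emph{raises weights by} $s$ if it maps $\Fil^j\Lambda_i$ into $\Fil^{j+s}\Lambda_i$ for all $i$ and $j$.

Fix $m\geq1$, and put $n=p^m$, $e=(p-1)(m-1)$ and $L=n-2-e$. Put also
$$L_0=(p-1)\sum_{r=1}^{m-1}(p^r-1)=n-p-e,\qquad\text{so that}\quad L=L_0+p-2.$$

\begin{lem}\label{three}
\begin{enumerate}
\item The operator $T_k$ preserves the filtration and acts on $\Fil^j/\Fil^{j+1}$ by $k^j$.
\item If $k\equiv k'\pmod n$, then $T_k-T_{k'}$ raises weights by $n-1$.
\item The sum of the $T_k$ over the $k\equiv1\pmod p$ with $1\leq k<n$ raises weights by $L_0$.
\end{enumerate}
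\end{lem}

\begin{proof}
Part (1) is clear from (\ref{Tk}). In (2), the identity $(1-t)^n=1-t^n$ gives $\rho_k\equiv\rho_{k'}$ modulo $t^{n-1}$, and we apply (\ref{Tk}) again.

For (3), write $k=1+k_1p+\cdots+k_{m-1}p^{m-1}$ with $0\leq k_r<p$. Regard the digits $k_r$ as variables ranging over $\F_p$, and give $k_r$ the degree $p^r-1$. We have
$$1-t\rho_k(t)=(1-t)\prod_{r=1}^{m-1}\ \sum_{b=0}^{p-1}(-1)^b\binom{k_r}{b}t^{bp^r}.$$
Here $\binom{k_r}{b}$ is a polynomial in $k_r$ whose highest power is $k_r^b$. Consider a term of the product with exponents $b_1,\ldots,b_{m-1}$, not all zero. It contributes to $\rho_k$ only in powers $t^s$ with
$$s\geq\sum_rb_rp^r-1\geq\sum_rb_r(p^r-1).$$
So the coefficient of $t^s$ in $\rho_k$ is a polynomial in the digits of degree at most $s$. This property passes to products. Thus in $\prod_r\rho_k(t_r)^{1+b_r}$, each coefficient of a monomial of total degree $s$ is a polynomial in the digits of degree at most $s$.

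If $s<L_0$, every monomial in such a polynomial contains some digit with an exponent smaller than $p-1$. Its sum over $\F_p^{m-1}$ is therefore zero. The power of $k$ in (\ref{Tk}) equals $1$ in $\F_p$, so (3) follows.
\end{proof}

\begin{prop}\label{cobordism}
There are integers $a_k$, indexed by the $k$ prime to $p$ with $1\leq k<n$, such that $a_1=1$ and $\sum_ka_kT_k$ maps $\Lambda_i$ into $\Fil^L\Lambda_i$ for every $i\geq0$.
\end{prop}

\begin{proof}
Let $g>0$ be a primitive root modulo $p$, and consider
$$\Theta=\Bigl(\sum_{\substack{1\leq k<n\\ k\equiv1\ (p)}}T_k\Bigr)\prod_{j=0}^{p-3}(T_g-g^j).$$
The product is empty when $p=2$. By Lemma \ref{three}(1) it maps $\Lambda_i=\Fil^0\Lambda_i$ into $\Fil^{p-2}\Lambda_i$. So $\Theta(\Lambda_i)\subset\Fil^L\Lambda_i$ by Lemma \ref{three}(3).

Expand $\Theta$ as a linear combination of operators $T_k$, and replace each index by its least positive residue modulo $n$. Since $L\leq n-1$, Lemma \ref{three}(2) shows that the estimate survives. The powers $1,g,\ldots,g^{p-2}$ are distinct modulo $p$, so no indices from different powers of $T_g$ collide. The coefficient of $T_1$ is thus the constant term $\prod_{j=0}^{p-3}(-g^j)$ of the product, which is a unit in $\F_p$. Divide by it and lift the coefficients to integers.
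\end{proof}

\section{The calculation of Adams operations on $\kgl$ modulo $p$}\label{fourth}

A class in a step of the slice filtration need not lift to the same weight in algebraic cobordism. So Proposition \ref{cobordism} does not apply directly to the classes of Lemma \ref{weights}. We now show that the estimate holds for them all the same.

\begin{thm}\label{operation}
Let $a_k$ be as in Proposition \ref{cobordism}, and put $\theta_w=\sum_ka_kk^{-w}\psi^k$. For every integer $w$, the composite
$$f_w\bK\longrightarrow\bK\xrightarrow{\ \theta_w\ }\bK\longrightarrow\bK/p$$
factors through $f_{w+L}\bK/p$.
\end{thm}

We need the structure of $\kgl$. Let $\cA$ be the mod $p$ motivic Steenrod algebra, with Milnor operations $Q_r$ of bidegree $(2p^r-1,p^r-1)$ \cite{V03,HKO}. Let $\BPo$ be the truncated motivic Brown--Peterson spectrum, let $u:\MGL\to\BPo$ be the quotient map, and put $k(1)=\BPo/p$.

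\begin{enumerate}
\item[(B1)] The spectrum $\bK$ is the sum of the spectra $\Sigma^{2i,i}\BPo[v_1^{-1}]$ for $0\leq i\leq p-2$, and the slice filtration of $\BPo[v_1^{-1}]$ is the filtration by powers of $v_1$ \cite{NSO,Sp,LT}. These statements use the Hopkins--Morel--Hoyois theorem \cite{Ho}. Hence
$$\kgl\simeq\bigoplus_{i=0}^{p-2}\Sigma^{2i,i}\BPo,\qquad f_j\bK/p\simeq\bigoplus_{i=j}^{j+p-2}\Sigma^{2i,i}k(1).$$
The map $f_{j+1}\bK/p\to f_j\bK/p$ is $v_1$ into the summand $\Sigma^{2j,j}k(1)$, and is the identity on the other summands.
\item[(B2)] We have $H^{**}(\BPo)=\cA/\cA(Q_0,Q_1)$ and $H^{**}(k(1))=\cA/\cA Q_1$. Both are generated by the canonical map to $H$ \cite[Theorem 6.19]{Ho}.
\end{enumerate}

There is a cofiber sequence
\begin{equation}\label{cofib}
\Sigma^{2p-2,p-1}k(1)\xrightarrow{\ v_1\ }k(1)\xrightarrow{\ q\ }H\xrightarrow{\ \delta\ }\Sigma^{2p-1,p-1}k(1).
\end{equation}
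By (B2), $q^*$ is the quotient map $\cA\to\cA/\cA Q_1$. So $q\delta$ generates the left ideal $\cA Q_1$, and for degree reasons it is a unit multiple of $Q_1$. We rescale $\delta$ so that $q\delta=Q_1$.

\begin{lem}\label{margolis}
Let $x\in H^{2j,j}(\BPo)$ satisfy $Q_1x=0$ and $u^*x=0$. Then $x=Q_1y$ for some $y\in H^{2j-2p+1,\,j-p+1}(\BPo)$.
\end{lem}

We prove this at the end of the section. First we deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{operation}]
Under the Bott equivalence $\Sigma^{2w,w}\bK\simeq\bK$, the operation $\psi^k$ corresponds to $k^w\Sigma^{2w,w}\psi^k$. So $\theta_w$ corresponds to $\Sigma^{2w,w}\theta_0$, and we may assume that $w=0$.

Let $E=\Sigma^{2i,i}\BPo$ be one of the summands of $\kgl$ in (B1). Let $\theta\in[E,\bK/p]$ be the restriction to $E$ of the composite in the theorem. The class $u^*\theta\in\Lambda_i$ is obtained by applying $\sum a_kT_k$ to an element of $\Lambda_i$, so it lies in $\Fil^L$ by Proposition \ref{cobordism}. We must show that $\theta$ itself lies in $\Fil^L$. It lies in $\Fil^0$ because $E$ is effective. So it suffices to show that if $\theta\in\Fil^j$ with $j<L$, then $\theta\in\Fil^{j+1}$.

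Choose a lift $\phi:E\to f_j\bK/p$ of $\theta$. Let $\phi_0$ be its component in the summand $\Sigma^{2j,j}k(1)$, and put $x=q\phi_0\in H^{2j,j}(E)$. Since $u^*\theta\in\Fil^{j+1}$, the injectivity (\ref{inj}) shows that $\phi u$ lifts to $f_{j+1}\bK/p$. Hence $u^*x=0$. Also $Q_1x=q\delta q\phi_0=0$, because $\delta q=0$.

By Lemma \ref{margolis} we can write $x=Q_1y=q\delta y$. Replace $\phi_0$ by $\phi_0-\delta y$. This does not change $\theta$, since $v_1\delta=0$ and $v_1$ is invertible in $\bK/p$. The new component is killed by $q$, so it lifts along $v_1$ by (\ref{cofib}). By (B1), the new map $\phi$ lifts to $f_{j+1}\bK/p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{margolis}]
We call $2b-a$ the \emph{Chow degree} of a class of bidegree $(a,b)$. The Milnor basis elements $P^R$ have Chow degree $0$, and each $Q_r$ has Chow degree $-1$. The group $H^{a,b}(F)$ vanishes for $b<0$ and for $a>b$, and $H^{*,0}(F)=\F_p$. So a nonzero class in $H^{**}(F)$ of positive weight has positive Chow degree.

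Put $M=H^{**}(\BPo)$. By (B2) it is a free $H^{**}(F)$-module on the elements $P^RQ_{r_1}\cdots Q_{r_s}$ with $2\leq r_1<\cdots<r_s$. Let $M_b\subset M$ consist of the elements whose coefficients have weight at least $b$. This filtration is finite in each bidegree. With $\bar M=M/M_1$ we have
$$M_b/M_{b+1}=H^{*,b}(F)\otimes_{\F_p}\bar M.$$
The Cartan formula for $Q_1$ \cite[\S\S9, 13]{V03} says that $Q_1$ is a derivation for odd $p$, and that
$$Q_1(hz)=Q_1(h)z+hQ_1(z)+\rho\,Q_0(h)Q_0(z)$$
for $p=2$, where $\rho\in H^{1,1}(F)$ is the class of $-1$. If $h$ has weight $b$, then $Q_1(h)$ and $\rho Q_0(h)$ have larger weight. So $Q_1$ preserves the filtration, and it acts on $M_b/M_{b+1}$ as $\pm1\otimes Q_1$.

We now compute the $Q_1$-homology of $\bar M$. Modulo coefficients of positive weight, the dual of $\cA$ is $\F_p[\xi_1,\xi_2,\ldots]\otimes\Lambda(\tau_0,\tau_1,\ldots)$, with the coproduct that Milnor found for odd primes \cite[\S12]{V03}. This holds also for $p=2$, since the coefficients in the relations for $\tau_r^2$ have positive weight. Write bars for conjugates. The dual of $\bar M$ is
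$$\F_p[\bar\xi_1,\bar\xi_2,\ldots]\otimes\Lambda(\bar\tau_2,\bar\tau_3,\ldots),$$
and $Q_1$ acts on it as the derivation with $\bar\xi_r\mapsto0$ and $\bar\tau_r\mapsto\pm\bar\xi_{r-1}^{\,p}$. This is the Koszul complex of the regular sequence $\bar\xi_1^{\,p},\bar\xi_2^{\,p},\ldots$, so it has homology only in exterior degree zero. Therefore
\begin{equation}\label{exact}
\text{every $Q_1$-cycle of negative Chow degree in $\bar M$ is a $Q_1$-boundary.}
\end{equation}

Our element $x$ has Chow degree $0$. Write it as $x_0+x_1$, where $x_0$ is an $\F_p$-linear combination of the $P^R$ and $x_1\in M_1$. The module $H^{**}(\MGL)$ is free over $H^{**}(F)$ on classes of Chow degree $0$. So its elements with coefficients of positive weight have positive Chow degree, which forces $u^*x_1=0$. The $P^R$ take linearly independent values on the Thom class of $\MGL$ \cite[\S6.1]{Ho}. So $u^*x=0$ gives $x_0=0$, and $x\in M_1$.

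Suppose now that $x$ is a cycle of Chow degree $0$ in $M_b$, where $b\geq1$. Write its image in $M_b/M_{b+1}$ as $\sum h_s\otimes z_s$, with the $h_s$ homogeneous and linearly independent. Each $z_s$ is a cycle, and has negative Chow degree because $h_s$ has positive Chow degree. By (\ref{exact}) we can subtract a boundary from $x$ so that it lies in $M_{b+1}$. After finitely many such steps nothing remains.
\end{proof}

Together with Section \ref{second}, the theorem gives an operation that kills the failure of descent on any smooth variety, modulo $p$ and in high degrees.

\begin{cor}\label{kills}
Suppose that $\cd_pF\leq c$, and let $Y$ be smooth of dimension $d$. If $t\geq-3$ and $t+3+L\geq c+d$, then
$$\theta_{t+3}\bigl(\pi_t\Phi(K(Y))\bigr)\subset p\cdot\pi_t\Phi(K(Y)).$$
\end{cor}

\begin{proof}
Put $w=t+3$. By Lemma \ref{weights}(1), a class $z\in\pi_t\Phi(K(Y))$ lifts to $\pi_t\Phi^{\et}(f_w\bK;Y)$. Let $z'$ be the image of this lift in $\pi_t\Phi^{\et}(\bK;Y)$. By Theorem \ref{operation}, the image of $\theta_wz'$ in $\pi_t\Phi^{\et}(\bK/p;Y)$ comes from $\Phi^{\et}(f_{w+L}\bK;Y)/p$. That spectrum is zero by Lemma \ref{weights}(2). So $\theta_wz'$ is divisible by $p$, and hence so is $\theta_wz$.
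\end{proof}

\section{Identifying the classes that come from $A$}\label{fifth}

In this section $A$ has degree $n=p^m$, and $X$ is its Severi--Brauer variety. Recall from \cite[\S8.4]{Q} that $X$ carries a vector bundle $\cJ$ of rank $n$ with a right action of $A$, which becomes $\mathcal O(-1)^{\oplus n}$ over a splitting field. The exact functor $N\mapsto\cJ\otimes_AN$ induces a split monomorphism of spectra
$$\iota:K(A)\to K(X).$$

Let $p_1,p_2:X\times X\to X$ be the projections, and put
$$\cL=\mathcal Hom_A(p_1^*\cJ,p_2^*\cJ).$$
Over a splitting field this is $\mathcal O(1,-1)$. So $\cL$ is a line bundle, and evaluation is an isomorphism $\cL\otimes p_1^*\cJ\cong p_2^*\cJ$ of right $A$-modules. Hence
\begin{equation}\label{eigen}
p_2^*\circ\iota\simeq\cL\cdot p_1^*\circ\iota.
\end{equation}
Since $\cL$ has degree $-1$ on the fibers of $p_1$, the map $p_1$ is a projective bundle with tautological line bundle $\cL$. The projective bundle theorem \cite[\S8.2]{Q} gives an equivalence
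\begin{equation}\label{bundle}
\bigoplus_{k=0}^{n-1}K(X)\xrightarrow{\ \simeq\ }K(X\times X),\qquad(z_k)\mapsto\sum_k\cL^k\cdot p_1^*z_k.
\end{equation}

\begin{prop}\label{orbit}
Let $x\in\pi_t\Phi(K(A))$, and let $w$ be any integer. If $\theta_w(\iota x)$ is divisible by $p$ in $\pi_t\Phi(K(X))$, then $x$ is divisible by $p$ in $\pi_t\Phi(K(A))$.
\end{prop}

\begin{proof}
Put $z=\iota x$. By (K2), $\psi^k$ commutes with pullbacks, and $\psi^k\circ\cL\simeq\cL^k\circ\psi^k$ as self-maps of $\bK(X\times X)$. These relations persist after applying $\Phi$, as do (\ref{eigen}) and (\ref{bundle}). Thus $p_2^*\psi^kz=\cL^k\cdot p_1^*\psi^kz$, and
$$p_2^*(\theta_wz)=\sum_k\cL^k\cdot p_1^*\bigl(a_kk^{-w}\psi^kz\bigr).$$
The indices $k$ are distinct and lie between $1$ and $n-1$. So the right side displays the coordinates of $p_2^*(\theta_wz)$ in the decomposition (\ref{bundle}). If $\theta_wz$ is divisible by $p$, every coordinate is divisible by $p$. The coordinate of $\cL^1$ is $z$, since $a_1=1$. A retraction of $\iota$ now shows that $x$ is divisible by $p$.
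\end{proof}

\begin{thm}\label{primary}
Let $F$ be perfect with $\cd_pF\leq c$, and let $A$ have degree $p^m$ with $m\geq1$. Then $\pi_t\Phi(K(A))=0$ for $t\geq c+e-2$.
\end{thm}

\begin{proof}
We have $\dim X=n-1$, and the assumption on $t$ gives
$$t+3+L=t+n+1-e\geq c+n-1.$$
By Corollary \ref{kills} and Proposition \ref{orbit}, the group $\pi_t\Phi(K(A))$ is $p$-divisible.

Let $F'/F$ be a finite extension which splits $A$. Extension of scalars followed by restriction of scalars,
$$K(A)\to K(A\otimes_FF')\to K(A),$$
is multiplication by $[F':F]$. By Morita equivalence and Corollary \ref{fields}, $\pi_t\Phi$ vanishes on the middle term. So $\pi_t\Phi(K(A))$ is a $p$-divisible $\Z_{(p)}$-module of finite exponent, and is therefore zero.
\end{proof}

\section{Combining the calculations into the final result}\label{sixth}

We return to an arbitrary field $F$ of characteristic different from $p$.

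\begin{thm}\label{main}
Suppose that $\cd_pF\leq c$ and that the $p$-part of the index of $A$ divides $p^m$, where $m\geq1$. Put $e=(p-1)(m-1)$. Then
$$\pi_t\Phi(K(A))=0\qquad\text{for all } t\geq c+e-2.$$
In particular $K_t(A;\Z/p^\nu)\to K_t^{\et}(A;\Z/p^\nu)$ is bijective for $t\geq c+e$ and injective for $t=c+e-1$.
\end{thm}

\begin{proof}
Choose a finite extension of $F$, of degree prime to $p$, which splits the prime-to-$p$ part of the Brauer class of $A$. Let $F'$ be its perfect closure. Then $F'$ is a filtered union of finite extensions of $F$ of degree prime to $p$. By the transfer argument above, and because $\Phi\circ K$ commutes with filtered colimits, the map
$$\pi_t\Phi(K(A))\to\pi_t\Phi(K(A\otimes_FF'))$$
is injective. We have $\cd_pF'\leq c$, and $A\otimes_FF'$ is Morita equivalent to a central simple algebra of degree $p^m$. So the target vanishes for $t\geq c+e-2$ by Theorem \ref{primary}.

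The fiber of $K(A)/p^\nu\to L_1K(A)/p^\nu$ is $\Phi(K(A))/p^\nu$. Its homotopy vanishes in degrees $\geq c+e-1$, which gives the last statement.
\end{proof}

\begin{cor}\label{roots}
In the situation of Theorem \ref{main}, suppose that $F$ contains all $p$-power roots of unity. Then for $t\geq c+e$ there are noncanonical isomorphisms
$$K_t(A;\QZ)\cong\bigoplus_{\substack{0\leq s\leq c\\ s\equiv t\ (\mathrm{mod}\ 2)}}K_s^M(F)\otimes\QZ\cong K_t(F;\QZ).$$
\end{cor}

\begin{proof}
By the theorem we may replace $K(A)$ and $K(F)$ by their $L_1$-localizations. Both satisfy Galois hyperdescent with $\QZ$ coefficients: for $A$ this follows from (K4) and Quillen's splitting. So we have the spectral sequences (\ref{descent}). After a choice of compatible roots of unity, the norm residue theorem identifies their initial terms with
$$H^s(F,\QZ(w))\cong K^M_s(F)\otimes\QZ.$$
These groups are divisible.

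The spectral sequence for $F$ degenerates. Indeed, the roots of unity give an invertible Bott class, so the column $s=0$ survives, and every other class is a sum of products of a class in that column with elements of $K_1(F)$.

Extension of scalars from $F$ to $A$ induces multiplication by the degree of $A$ on the initial terms, which is onto. By induction on the page, the spectral sequence for $A$ degenerates too. Finally, a finite filtration with divisible quotients splits.
\end{proof}

\begin{cor}\label{orders}
Let $U$ be a maximal order in a simple $\Q$-algebra $B$ with center $C$. Assume that $p$ is odd or that $C$ is totally imaginary, and that the $p$-part of the index of $B$ divides $p^m$, where $m\geq1$. Then $K_t(U)_{(p)}\to\pi_tL_1K(U)$ is an isomorphism for $t>(p-1)(m-1)$.
\end{cor}

\begin{proof}
The ring $U$ is hereditary. Localization and d\'evissage give a cofiber sequence
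$$\bigoplus_{\mathfrak P}K(k_{\mathfrak P})\to K(U)\to K(B),$$
where $k_{\mathfrak P}$ is the finite field of endomorphisms of the simple $U$-module at a prime $\mathfrak P$ of $C$. Each $\Phi(K(k_{\mathfrak P}))$ has homotopy only in negative degrees. This follows from Corollary \ref{fields} if $\mathfrak P\nmid p$, and from Quillen's equivalence $K(k_{\mathfrak P})_{(p)}\simeq H\Z_{(p)}$ otherwise. Since $\cd_pC=2$, Theorem \ref{main} shows that $\pi_t\Phi(K(U))=0$ for $t\geq(p-1)(m-1)$.
\end{proof}

\begin{rem}\label{last}
We do not know whether the term $e$ in Theorem \ref{main} is needed. For $c=3$, removing it would give $\pi_1\Phi(K(A))=0$, so that $K_2(A;\QZ)$ would inject into \'etale $K$-theory.

To see what this implies, lift a $p$-primary element of $SK_1(A)$ to $K_2(A;\QZ)$. Because its reduced norm is trivial, the \'etale image of the lift lies in $H^2(F,\QZ(2))$. That group is hit by $K_2(F)\otimes\QZ$, so we can choose the lift to have zero \'etale image. Injectivity would then force the element to vanish. Thus the case $c=3$, $e=0$ contains the $p$-part of Suslin's conjecture, which the present method does not reach.
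\end{rem}

\end{document}
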